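\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\ytableausetup{boxsize=1.0em,aligntableaux=center}
\usepackage{shuffle}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\sym{\mathrm{Sym}}
\def\qsym{\mathrm{QSym}}
\def\nsym{\mathrm{NSym}}
\def\ncqsym{\mathrm{NCQSym}}
\def\sort{\mathsf{sort}}
\def\hgt{\mathsf{ht}}
\def\col{\mathsf{col}}
\def\ord{\mathsf{ord}}
\def\sdr{\mathsf{SDR}}
\def\asc{\mathsf{Asc}}
\def\tie{\mathsf{Tie}}
\def\des{\mathsf{Des}}
\def\dd{\mathcal{DD}}

\title{A Short Proof of the Ribbon Rule for Quasisymmetric Powersums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lazzeroni's rule that expands the quasisymmetric powersum $P_\alpha$ in the fundamental basis by tuples of ribbons. Each monomial coefficient of the ribbon side is a product of two sums: one is a power of $1-1$, and the other is a product of multinomial coefficients. The proof covers every total order on the parts at once, and it uses neither non-commuting variables nor $P$-partitions. We also give short derivations of the refinement, product and coproduct formulas for this basis and for its lift to non-commuting variables.
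\end{abstract}

\section{Introduction}

The powersum basis $p_\lambda$ of the Hopf algebra $\sym$ of symmetric functions has two classical expansions \cite{Mac}. Its coefficients in the monomial basis count matrices with one non-zero entry in each row. Its coefficients in the Schur basis are signed counts of ribbon tableaux, by the Murnaghan-Nakayama rule.

One can ask for the same pair of expansions in the larger Hopf algebra $\qsym$ of quasisymmetric functions \cite{Ges}, with the fundamental basis $F_\beta$ in place of the Schur basis. In \cite{BDHMN} the authors studied two bases of $\qsym$ that refine $p_\lambda$, dual to the non-commutative powersums of \cite{GKLLRT}. A further basis $P_\alpha$, whose monomial coefficients count matrices, was found independently by Lazzeroni \cite{LazAbs,Laz} and by Aliniaeifard, Wang and van Willigenburg \cite{AWvW}. In \cite{LT} Liu and Tang placed all of these in a general theory of shuffle bases. The main theorem of Lazzeroni's work is the Murnaghan-Nakayama like rule
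\[
P_\alpha=\sum_{T(\alpha)\leq\beta\leq C(\alpha)}(-1)^{\hgt(\beta,\alpha)}\,|\sdr(\beta,\alpha)|\,F_\beta ,
\]
where $\sdr(\beta,\alpha)$ is the set of standard fillings of a tuple of ribbons.

The proof in \cite{Laz} writes $P_\alpha$ as a sum of projections of functions in non-commuting variables and expands each projection with the M\"obius function. It then separates the resulting intervals and finds the sign by induction. The shortest earlier route known to us is that of \cite{AWvW}, where the fundamental coefficients are described by matrices. There $P_\alpha$ is a sum of generating functions of weighted labelled chains. Each chain is expanded in the monomial basis and, by inclusion-exclusion, in the fundamental basis, and the terms of each expansion are then collected. Thus both proofs break $P_\alpha$ into auxiliary functions, one for each ordering of the equal parts of $\alpha$, and need two expansions of these functions.

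In this paper we read the rule from right to left, and no auxiliary functions are needed. The interval of summation is a product of two Boolean lattices. The sign depends only on the first and the ribbons only on the second. Hence the coefficient of a monomial function factors, and the factors give the definition of $P_\alpha$. The cancellation in the first factor is the one that underlies inclusion-exclusion in the earlier proofs. The second factor is MacMahon's count of permutations whose descents lie in a given set \cite[Section 1.4]{EC1}, which we redo in place.

Sections \ref{sec:prelim} and \ref{sec:def} contain the definitions. In Section \ref{sec:cob} we state the rule for an arbitrary total order on the parts and prove it. The last two sections are not used in that proof, and they treat the structural theorems of \cite{Laz}. In Section \ref{sec:hopf} we read off the refinement, the product, the coproduct and the dual basis from one generating series. Finally, in Section \ref{sec:nc} we obtain the formulas in non-commuting variables by sorting blocks.

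\section{Preliminaries for QSym}\label{sec:prelim}

We work over $\mathbb{Q}$. Let $\alpha=(a_1,\ldots,a_k)$ be a composition of $n\geq1$, let $m_a(\alpha)$ be the number of its parts equal to $a$, and put $s_i=a_1+\cdots+a_i$. We identify $\alpha$ with its set of \textit{cuts} $\{s_1,\ldots,s_{k-1}\}\subseteq[n-1]$, and write $\alpha^c=[n-1]\setminus\alpha$. The refinement order $\alpha\leq\beta$ means $\alpha\supseteq\beta$. The \textit{monomial} and \textit{fundamental} bases of $\qsym$ are
\begin{equation}\label{eqn:MF}
M_\alpha=\sum_{j_1<\cdots<j_k}x_{j_1}^{a_1}\cdots x_{j_k}^{a_k}
\qquad\text{and}\qquad
F_\beta=\sum_{\beta\subseteq\gamma\subseteq[n-1]}M_\gamma .
\end{equation}
If $\gamma\subseteq\alpha$, then the cuts of $\gamma$ break $\alpha$ into consecutive \textit{pieces}, $\alpha=\alpha^{(1)}|\cdots|\alpha^{(l)}$, whose sums are the parts of $\gamma$. Here the bar denotes concatenation.

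Fix any total order $\prec$ on the positive integers. Parts are always compared using $\prec$, and examples use the usual order. The cut $s_i$ is an \textit{ascent}, a \textit{tie} or a \textit{descent} of $\alpha$ according as $a_i\prec a_{i+1}$, $a_i=a_{i+1}$ or $a_i\succ a_{i+1}$. This gives a disjoint union
\begin{equation}\label{eqn:split}
[n-1]=\asc\sqcup\tie\sqcup\des\sqcup\alpha^c .
\end{equation}
Define two compositions of $n$ by
\[
C(\alpha)=\asc\qquad\text{and}\qquad T(\alpha)=[n-1]\setminus\des .
\]
In words, $C(\alpha)$ replaces each maximal weakly decreasing run of $\alpha$ by its sum, and $T(\alpha)$ replaces each maximal strictly decreasing run by its complement.

\section{Powersum Functions in QSym}\label{sec:def}

\begin{definition}[\cite{Laz}]
A \textit{strict diagonal filling} of $\alpha$ is a matrix without zero columns in which $a_i$ is the only non-zero entry of row $i$. The entry $a_1$ lies in the first column, and $a_{i+1}$ lies either one column to the right of $a_i$ or, provided $a_i\succeq a_{i+1}$, in the same column. Let $\dd(\alpha)$ be the set of matrices obtained from these by permuting rows with equal entries among themselves. The \textit{quasisymmetric powersum} is
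\[
P_\alpha=\sum_{\mathsf{F}\in\dd(\alpha)}M_{\col(\mathsf{F})},
\]
where $\col(\mathsf{F})$ is the composition of column sums.
\end{definition}

There is one strict diagonal filling for each column sum $\gamma$ with $\asc\subseteq\gamma\subseteq\alpha$, and its column $j$ holds the piece $\alpha^{(j)}$. Permuting its rows amounts to choosing, for each $a$, which of the $m_a(\alpha)$ rows with entry $a$ use each column. Therefore
\begin{equation}\label{eqn:PtoM}
P_\alpha=\sum_{\asc\subseteq\gamma\subseteq\alpha}C_{\alpha\gamma}M_\gamma,
\qquad
C_{\alpha\gamma}=\prod_a\frac{m_a(\alpha)!}{m_a(\alpha^{(1)})!\cdots m_a(\alpha^{(l)})!}.
\end{equation}
This formula is the alternate definition of $P_\alpha$ in \cite{Laz}. It is triangular with non-zero diagonal, so the $P_\alpha$, together with $P_\emptyset=1$, form a basis of $\qsym$.

\begin{example}\label{ex:M}
For $\alpha=(1,2,1,1)$ we have $\asc=\{1\}$, $\tie=\{4\}$, $\des=\{3\}$ and $\alpha^c=\{2\}$. Thus $C(\alpha)=(1,4)$, $T(\alpha)=(1,1,2,1)$ and
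\[
P_{1211}=3M_{14}+6M_{131}+3M_{122}+6M_{1211}.
\]
\end{example}

\section{Change of Basis}\label{sec:cob}

Let $\beta$ be a composition of $n$. The \textit{ribbon} of $\beta$ is a path of $n$ boxes in which box $s+1$ is south of box $s$ if $s\in\beta$, and east of it otherwise. Divide this ribbon into consecutive strips of $a_1,\ldots,a_k$ boxes. The \textit{height} $\hgt(\beta,\alpha)$ is the sum, over the strips, of the number of rows in the strip minus one. It counts the south steps that lie inside a strip, so
\begin{equation}\label{eqn:ht}
\hgt(\beta,\alpha)=|\beta\cap\alpha^c| .
\end{equation}

\begin{definition}[\cite{LazAbs,Laz}]\label{def:sdr}
The tuple $D(\beta,\alpha)=(R_1,\ldots,R_n)$ of possibly disconnected ribbons is built from empty ribbons by adding one box to $R_{a_i}$ for each $i=1,\ldots,k$ in turn. If $R_{a_i}$ already has a last box, then the new box is placed
\begin{enumerate}
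\item southeast of it, sharing only a corner, if $a_{i-1}\neq a_i$;
\item south of it if $a_{i-1}=a_i$ and $s_{i-1}\in\beta$;
\item east of it if $a_{i-1}=a_i$ and $s_{i-1}\notin\beta$.
\end{enumerate}
A \textit{standard filling} writes $1,\ldots,m_a(\alpha)$ once each in $R_a$, for every $a$, so that rows increase to the right and columns decrease downward. The set of standard fillings is $\sdr(\beta,\alpha)$.
\end{definition}

In \cite{Laz} the condition $s_{i-1}\in\beta$ appears in an equivalent form: removing the first $i-1$ strips leaves the ribbon of a final segment of $\beta$.

\begin{theorem}[Lazzeroni]\label{thm:main}
For every total order $\prec$ and every composition $\alpha$,
\begin{equation}\label{eqn:main}
P_\alpha=\sum_{T(\alpha)\leq\beta\leq C(\alpha)}(-1)^{\hgt(\beta,\alpha)}\,|\sdr(\beta,\alpha)|\,F_\beta .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eqn:split}, the sum runs over the sets $\beta=\asc\cup I\cup J$ with $I\subseteq\tie$ and $J\subseteq\alpha^c$. The height is $|J|$ by \eqref{eqn:ht}. The tuple $D(\beta,\alpha)$ depends only on $I$, so we may write $d(I)=|\sdr(\beta,\alpha)|$. By \eqref{eqn:MF}, the coefficient of $M_\gamma$ on the right of \eqref{eqn:main} is zero unless $\asc\subseteq\gamma$, in which case it is
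\begin{equation}\label{eqn:factor}
\Bigg(\sum_{J\subseteq\gamma\cap\alpha^c}(-1)^{|J|}\Bigg)\Bigg(\sum_{I\subseteq\gamma\cap\tie}d(I)\Bigg).
\end{equation}
The first factor is $1$ if $\gamma\subseteq\alpha$ and $0$ otherwise. So by \eqref{eqn:PtoM} it remains to see that the second factor is $C_{\alpha\gamma}$ when $\asc\subseteq\gamma\subseteq\alpha$.

For each $a$, number the parts of $\alpha$ equal to $a$, and so the boxes of $R_a$, by $1,\ldots,m_a(\alpha)$ in any order. Such a numbering is a standard filling for exactly one $I$, the set of ties at which the numbers fall. Thus the second factor counts the numberings that rise at every tie not in $\gamma$. Since $\asc\subseteq\gamma$, each piece $\alpha^{(j)}$ is weakly decreasing, and its equal parts are consecutive. The condition therefore says that equal parts of the same piece are numbered in increasing order. Such a numbering is a choice, for each $a$, of which $m_a(\alpha^{(j)})$ numbers go to each piece $j$, and there are $C_{\alpha\gamma}$ choices.
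\end{proof}

\begin{example}
Continue with $\alpha=(1,2,1,1)$, the example used in \cite{Laz}. For $I=\emptyset$ and $I=\{4\}$ the non-empty ribbons are, respectively,
\[
\left(\;\ydiagram{1,1+2}\;,\;\ydiagram{1}\;\right)
\qquad\text{and}\qquad
\left(\;\ydiagram{1,1+1,1+1}\;,\;\ydiagram{1}\;\right).
\]
Each tuple has three standard fillings, so $P_{1211}=3F_{14}+3F_{131}-3F_{113}-3F_{1121}$. For $\gamma=(1,3,1)$ the product \eqref{eqn:factor} is $1\cdot(3+3)$, and for $\gamma=(1,1,3)$ it is $(1-1)\cdot3$. Both agree with Example \ref{ex:M}.
\end{example}

\begin{remark}
Two points in the October 2022 text of \cite{Laz} need care. First, its algorithm prints ``southeast'' in case 2 of Definition \ref{def:sdr}, and ``$a_i=1$'' for ``$i=1$''. We follow \cite{LazAbs}, which has ``south'' and ``$i=1$''. Second, its verbal description of $T(\alpha)$ does not break $\alpha$ at ties, while its example $T(1,2,1,1)=(1,1,2,1)$ and its proof do. We follow the example and the proof. The identity $P_{11}=F_2+F_{11}$ shows that the south step and the break at ties are both necessary.
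\end{remark}

\section{The Scaled Basis, its Hopf Structure and its Dual}\label{sec:hopf}

Put $z_\alpha=\prod_a a^{m_a(\alpha)}m_a(\alpha)!$ and $\widetilde{P}_\alpha=P_\alpha/z_\alpha$. Let $\sort(\alpha)$ be the partition with the same parts as $\alpha$, and let $\alpha\shuffle\beta$ be the multiset of shuffles. The coproduct of $\qsym$ is $\Delta(M_\gamma)=\sum_{\alpha|\beta=\gamma}M_\alpha\otimes M_\beta$.

Let $y_1,y_2,\ldots$ be non-commuting variables that commute with $t$ and the $x_j$, and write $y_\alpha=y_{a_1}\cdots y_{a_k}$. We use the same product notation for other sequences. Define
\[
G(t)=\prod_{a\geq1}\exp\left(\frac{t^ay_a}{a}\right)=\sum_{m\geq0}G_mt^m,
\]
with the factors in $\prec$-decreasing order from left to right. Only finitely many factors affect each $G_m$.

The graded dual $\nsym$ of $\qsym$ is freely generated by $\mathbf{S}_1,\mathbf{S}_2,\ldots$, with $\langle\mathbf{S}_\alpha,M_\beta\rangle=\delta_{\alpha\beta}$ \cite{GKLLRT}. The \textit{Zassenhaus} elements $\mathbf{Z}_a$ are determined recursively by requiring that $y_a\mapsto\mathbf{Z}_a$ send each $G_m$ to $\mathbf{S}_m$; see \cite{KLT} for the usual order.

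\begin{theorem}[\cite{AWvW,Laz}]\label{thm:hopf}
For every total order $\prec$,
\begin{enumerate}
\item $p_\lambda=\sum_{\sort(\alpha)=\lambda}P_\alpha$;
\item $\widetilde{P}_\alpha\widetilde{P}_\beta=\sum_{\gamma\in\alpha\shuffle\beta}\widetilde{P}_\gamma$;
\item $\Delta(\widetilde{P}_\gamma)=\sum_{\alpha|\beta=\gamma}\widetilde{P}_\alpha\otimes\widetilde{P}_\beta$;
\item $\langle\mathbf{Z}_\alpha,\widetilde{P}_\beta\rangle=\delta_{\alpha\beta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Expanding the exponentials gives $G_m=\sum_\mu y_\mu/z_\mu$, over the weakly decreasing compositions $\mu$ of $m$. So $y_\alpha$ occurs in $G_\gamma$ exactly when $\asc\subseteq\gamma\subseteq\alpha$, and then its coefficient is $1/\prod_jz_{\alpha^{(j)}}=C_{\alpha\gamma}/z_\alpha$. By \eqref{eqn:PtoM},
\begin{equation}\label{eqn:K}
K(y):=G(x_1)G(x_2)\cdots=\sum_\gamma M_\gamma G_\gamma=\sum_\alpha\widetilde{P}_\alpha\,y_\alpha .
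\end{equation}

(1) Let the $y_a$ commute. Then $K(y)$ becomes $\exp\big(\sum_ap_ay_a/a\big)=\sum_\lambda p_\lambda y_\lambda/z_\lambda$. Compare coefficients of $y_\lambda$.

(2) Take a second set of non-commuting variables $y'_a$, each commuting with every $y_b$. Every exponential splits under $y_a\mapsto y_a+y'_a$, so $K(y+y')=K(y)K(y')$. The coefficient of $y_\alpha y'_\beta$ in $(y+y')_\gamma$ is the multiplicity of $\gamma$ in $\alpha\shuffle\beta$. Compare coefficients of $y_\alpha y'_\beta$.

(3) Apply $\Delta$ to the coefficients in \eqref{eqn:K}. Since $G_{\alpha|\beta}=G_\alpha G_\beta$, we get
\[
\sum_\gamma\Delta(\widetilde{P}_\gamma)\,y_\gamma
=\sum_{\alpha,\beta}(M_\alpha\otimes M_\beta)\,G_\alpha G_\beta
=\sum_{\alpha,\beta}(\widetilde{P}_\alpha\otimes\widetilde{P}_\beta)\,y_\alpha y_\beta .
\]

(4) Substituting $y_a\mapsto\mathbf{Z}_a$ gives $\sum_\gamma M_\gamma\otimes\mathbf{S}_\gamma=\sum_\alpha\widetilde{P}_\alpha\otimes\mathbf{Z}_\alpha$. Pair the second factor with $\widetilde{P}_\beta$ to get $\widetilde{P}_\beta=\sum_\alpha\langle\mathbf{Z}_\alpha,\widetilde{P}_\beta\rangle\widetilde{P}_\alpha$.
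\end{proof}

The formulas for the unscaled basis follow because $z_\gamma/(z_\alpha z_\beta)=\prod_a\binom{m_a(\gamma)}{m_a(\alpha)}$ whenever $\gamma$ is a rearrangement of $\alpha|\beta$.

\begin{remark}
The tools in this section are standard. The series \eqref{eqn:K} is the Cauchy kernel of \cite{GKLLRT} written in Zassenhaus generators, and the argument for (2) goes back to Ree \cite{Ree}. It is noted in \cite{LazAbs} that (2) and (3) can be obtained from the Zassenhaus basis, and \cite{LT} gives a proof by characters of the shuffle algebra.
\end{remark}

\section{Powersums in Non-commuting Variables}\label{sec:nc}

Now let the $x_j$ be non-commuting, and let $\Phi=B_1|\cdots|B_k$ be a set composition of $[n]$. The monomial function $M_\Phi\in\ncqsym$ is the sum of the words $x_{j_1}\cdots x_{j_n}$ whose index $j$ is constant on each block and strictly increases across each bar. Its coproduct is $\sum_{i=0}^kM_{(B_1|\cdots|B_i)^\downarrow}\otimes M_{(B_{i+1}|\cdots|B_k)^\downarrow}$, where $\downarrow$ relabels the elements increasingly by $1,2,\ldots$. Write $\uparrow n$ for adding $n$ to every element. Put $\rho(\Phi)=(|B_1|,\ldots,|B_k|)$ and $\rho(M_\Phi)=M_{\rho(\Phi)}$. For a set partition $\phi$, the powersum $p_\phi$ of \cite{RS} is the sum of all words whose index is constant on each block.

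Let $\rhd$ be a relation that totally orders every family of disjoint non-empty finite sets of positive integers. It is \textit{shift-invariant} if comparisons are preserved by every $\uparrow n$, and \textit{standard-invariant} if they are preserved by $\downarrow$. It \textit{projects} to $\prec$ if, for sets of different sizes, $A\rhd B$ means $|A|\succ|B|$. The main order of \cite{Laz} puts larger sets first and breaks ties by the smaller minimum. It is invariant in both senses and projects to the usual order.

\begin{definition}[\cite{Laz}]
The function $P_\Phi$ is the sum of the $M_\Psi$ for which $\Psi$ is obtained from $\Phi$ by erasing some set of bars $B_i|B_{i+1}$ with $B_i\rhd B_{i+1}$.
\end{definition}

These $\Psi$ are the column sums of the labelled diagonal descending fillings of \cite{Laz}, and the $P_\Phi$ form a basis by triangularity. The sorting below is the argument of Stanley's fundamental lemma of $P$-partitions \cite{Sta72}, which \cite{AWvW} applies in the commutative setting.

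\begin{theorem}[Lazzeroni]
Let $\Phi=B_1|\cdots|B_k$ be a set composition of $[n]$, and let $\Psi$ be any set composition.
\begin{enumerate}
\item $p_\phi$ is the sum of $P_\Upsilon$ over all orderings $\Upsilon$ of the blocks of $\phi$.
\item If $\rhd$ is shift-invariant, then $P_\Phi P_\Psi=\sum_{\Upsilon\in\Phi\shuffle\Psi^{\uparrow n}}P_\Upsilon$.
\item If $\rhd$ is standard-invariant, then $\Delta(P_\Phi)=\sum_{i=0}^kP_{(B_1|\cdots|B_i)^\downarrow}\otimes P_{(B_{i+1}|\cdots|B_k)^\downarrow}$.
\item If $\rhd$ projects to $\prec$ and $\rho(\Phi)=\alpha$, then $P_\alpha=\sum_\Upsilon\rho(P_\Upsilon)$, over the orderings $\Upsilon$ of the blocks of $\Phi$ with $\rho(\Upsilon)=\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ be a word whose index is constant on each block of a given set partition. List these blocks by increasing index, with blocks of equal index in $\rhd$-decreasing order, and call the list $\ord(u)$. The words of $P_\Phi$ are those whose index is constant on blocks, weakly increases across each bar, and stays equal only where $B_i\rhd B_{i+1}$. So $P_\Phi$ is the sum of the words with $\ord(u)=\Phi$, which proves (1).

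(2) Consider a word $uv$, with $u$ of length $n$, whose index is constant on the blocks of $\Phi$ and of $\Psi^{\uparrow n}$. The relative position of two blocks in $\ord(uv)$ depends only on those blocks and their indices. So $\ord(uv)$ contains $\ord(u)$ and, by shift-invariance, $\ord(v)^{\uparrow n}$ as sublists. Hence it lies in $\Phi\shuffle\Psi^{\uparrow n}$ exactly when $\ord(u)=\Phi$ and $\ord(v)=\Psi$.

(3) A term of $\Delta(P_\Phi)$ is a choice of erased bars, together with a surviving bar or an end at which to deconcatenate. Choose that place first. The erased bars on its two sides are then chosen independently, and $\downarrow$ does not change which bars may be erased.

(4) The coefficient of $M_\gamma$ in the sum is zero unless $\gamma\subseteq\alpha$. In that case it counts the $\Upsilon$ that are $\rhd$-decreasing within each piece. There are none unless $\asc\subseteq\gamma$. If $\asc\subseteq\gamma$, then $\Upsilon$ is a choice of which blocks of each size go to each piece, and there are $C_{\alpha\gamma}$ choices. This agrees with \eqref{eqn:PtoM}.
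\end{proof}

\begin{thebibliography}{99}

\bibitem{AWvW} F. Aliniaeifard, V. Wang and S. van Willigenburg. $P$-partition power sums. \textit{European J. Combin.} 110 (2023). arXiv:2112.06457.

\bibitem{BDHMN} C. Ballantine, Z. Daugherty, A. Hicks, S. Mason and E. Niese. Quasisymmetric power sums. \textit{J. Combin. Theory Ser. A} 175 (2020). arXiv:1710.11613.

\bibitem{GKLLRT} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh and J.-Y. Thibon. Noncommutative symmetric functions. \textit{Adv. Math.} 112 (1995), 218--348.

\bibitem{Ges} I. M. Gessel. Multipartite $P$-partitions and inner products of skew Schur functions. \textit{Contemp. Math.} 34 (1984), 289--317.

\bibitem{KLT} D. Krob, B. Leclerc and J.-Y. Thibon. Noncommutative symmetric functions II: Transformations of alphabets. \textit{Internat. J. Algebra Comput.} 7 (1997), 181--264.

\bibitem{LazAbs} A. Lazzeroni. Powersum bases in quasisymmetric functions and quasisymmetric functions in non-commuting variables (extended abstract). arXiv:2112.13333.

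\bibitem{Laz} A. Lazzeroni. Powersum bases in quasisymmetric functions and quasisymmetric functions in non-commuting variables. \textit{Electron. J. Combin.} 30(4) (2023), P4.43. arXiv:2210.17476.

\bibitem{LT} R. I. Liu and M. Tang. Shuffle bases and quasisymmetric power sums. \textit{Combinatorial Theory} 6(1) (2026), \#9. arXiv:2310.09371.

\bibitem{Mac} I. G. Macdonald. \textit{Symmetric Functions and Hall Polynomials}, second edition. Oxford University Press, 1995.

\bibitem{Ree} R. Ree. Lie elements and an algebra associated with shuffles. \textit{Ann. of Math.} 68 (1958), 210--220.

\bibitem{RS} M. H. Rosas and B. E. Sagan. Symmetric functions in noncommuting variables. \textit{Trans. Amer. Math. Soc.} 358 (2006), 215--232.

\bibitem{Sta72} R. P. Stanley. Ordered structures and partitions. \textit{Mem. Amer. Math. Soc.} 119 (1972).

\bibitem{EC1} R. P. Stanley. \textit{Enumerative Combinatorics}, Volume 1, second edition. Cambridge University Press, 2012.

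\end{thebibliography}

\end{document}
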